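\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\vspace{16pt}\noindent{\bf #1:}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\begin{center}
{\Large\bf Euclid's algorithm and the phases of 2D NCOS on a circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the low temperature supergravity phases of $1+1$ dimensional Non-Commutative Open String theory on a circle, for arbitrary string charges $(N,M)$. In suitable units, the thermodynamics depends on the charges and the size of the circle only through a planar lattice of unit area. We find the exact Gregory-Laflamme temperature of the F1D1 phase and show that the bifurcation there is always of first order type. Between this phase and the eleven dimensional black hole lies a chain of black string phases, one for each step of Euclid's algorithm on $(N,M)$. We compute their equations of state and locate their boundaries. The two previously known D0 brane phases are the first two members of the chain, and the previously proposed localization curve between them is too low by a power of the entropy. Across flux sectors, the Gregory-Laflamme temperature obeys a universal power law distribution.
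\end{abstract}

\section{Introduction and discussion}

Holography turns the phase diagram of a strongly coupled theory into a competition between horizons. On a compact space the competitors differ in the cycles they wrap, and they are connected by Gregory-Laflamme (GL) transitions~\cite{GL}. On a rectangular torus it is clear which cycles matter. On a skewed torus whose shape changes with temperature, this becomes a question of arithmetic.

The bound state of $N$ fundamental strings and $M$ D-strings poses this question. Its decoupling limit is two dimensional Non-Commutative Open String theory (NCOS), which is S-dual to $U(N)$ Super Yang-Mills (SYM) with $M$ units of electric flux~\cite{NCOS,GMSS,KM}. Sahakian~\cite{Sah} charted its phases on a circle at the level of scaling relations; see also~\cite{Harmark}. He found two D0 brane phases, on opposite sides of the diagram. The region between them involves obliquely boosted horizons on a skewed two torus. There he proposed a localization curve and three smeared phases, and left the remaining transitions as an open problem.

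Later work went in two directions. On the infinite line, the Hagedorn transition was explained in~\cite{GGKRW}, and Chan, Hashimoto and Verlinde~\cite{CHV} found a fractal cascade of $SL(2,{\bf Z})$ frames containing stringy phases. All of their supergravity regions share one equation of state, as there is no circle on which to localize. On the circle but at zero flux, the scaling diagram of~\cite{MS} was made quantitative by mapping static vacuum black holes to states of the gauge theory~\cite{AMMW,HO}. The transition temperatures are now known numerically for two dimensional SYM~\cite{DSW} and for D0 brane quantum mechanics~\cite{DS}. Flux sectors were revisited recently in~\cite{CGSY}, where the subject is the particle spectrum. To our knowledge, the thermodynamics with both a finite circle and arbitrary flux has not been worked out.

We do so here, in the supergravity regime. Our method extends the maps of~\cite{AMMW,HO,DS} to two momenta and a shear stress. We also borrow two ideas. GL modes on a torus are governed by the shortest reciprocal lattice vector~\cite{KS1}. And the search for lattice points in a changing ellipse leads to continued fractions, as in oblique confinement~\cite{CR} and the Morita cascade~\cite{HI,EPR}.

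Section~\ref{prem} fixes the notation. The results are stated in Section~\ref{phasediag} and summarized, with their limitations, in Section~\ref{disc}. Section~\ref{details} contains the derivations. The Appendix collects the arithmetic and a dictionary to the curves of~\cite{Sah}.

\subsection{Preliminaries}\label{prem}

Let $l_e$ be the NCOS string length, $\Sigma$ the radius of the circle and $T$ the temperature. As in~\cite{Sah}, we define
\begin{equation}
\sigma=\frac{\Sigma}{l_e}\ ,\qquad t=Tl_e\ ,\qquad g=\frac{M}{\sqrt N}\ ,\qquad g_Y=\frac{N}{Ml_e}\ .
\end{equation}
Here $g$ is the NCOS coupling and $g_Y$ that of the dual SYM theory. ($g_Y^2$ is $2\pi$ times the $g_{YM}^2$ of~\cite{DSW,CGSY}.)

The system is a sector of Light-Cone M theory~\cite{BFSS,DVV,GMSS}. In Planck units, with $16\pi G_{11}=(2\pi)^8$, the asymptotic geometry is
\begin{equation}\label{lc}
ds^2=-2dx^+dx^-+dy^2+dx_\perp^2\ ,\qquad x^-\simeq x^-+2\pi R\ ,\quad y\simeq y+2\pi\rho\ .
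\end{equation}
The time is $x^+$, and the dictionary reads
\begin{equation}
P^+=\frac NR\ ,\qquad P^y=\frac M\rho\ ,\qquad \rho=(g_Y\Sigma)^{-2/3}\ ,\qquad R\rho=\frac1\Sigma\ .
\end{equation}
The energy $\varepsilon$ and the free energy $F=\varepsilon-TS$ are measured from the BPS value $(P^y)^2/2P^+$. The charges $N$ and $M$ are held fixed and need not be coprime.

Let $\kappa\simeq2.302$ be the GL wavenumber of the nine dimensional Schwarzschild solution, in units of its radius~\cite{KS1,DSW}. We introduce
\begin{align}
\nu&\equiv N\rho=\Big(\frac{M^2}{g\sigma}\Big)^{2/3},\nonumber\\
K&\equiv\Big(\frac{\kappa^6}{32\pi^2}\Big)^{1/10}\nu^{9/10}\simeq0.93\,\Big(\frac{M^2}{g\sigma}\Big)^{3/5},\label{scales}\\
T_*&\equiv\frac{3\,(32\pi^2\kappa^4)^{1/5}}{8\sqrt2\,\pi^2}\,\frac{\nu^{-3/10}}{\Sigma}\simeq\frac{0.166}{l_e}\Big(\frac{g}{\sigma^4M^2}\Big)^{1/5},\nonumber
\end{align}
and write $x\equiv T/T_*$. The entropy at $T_*$ will turn out to be of order $K$, so we take $K\gg1$. At fixed $N$, $g_Y$ and $\Sigma$, neither $K$ nor $T_*$ depends on the flux. The flux enters through the lattice
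\begin{equation}\label{lattice}
\Lambda=\Big\{(\xi,\eta)=\Big(\frac kK,\ \frac{qK}{N}\Big)\ :\ k=pN-qM,\quad p,q\in{\bf Z}\Big\}\ ,
\end{equation}
whose unit cell has area one.

Finally, run Euclid's algorithm. Start from $(k_{-1},q_{-1})=(N,0)$ and $(k_0,q_0)=(M\ {\rm mod}\ N,\,1)$, and iterate
\begin{equation}\label{euclid}
a_{j+1}=\Big\lfloor\frac{k_{j-1}}{k_j}\Big\rfloor\ ,\quad k_{j+1}=k_{j-1}-a_{j+1}k_j\ ,\quad q_{j+1}=q_{j-1}+a_{j+1}q_j\ ,
\end{equation}
until a remainder $k_J$ vanishes. The $a_j$ are the partial quotients of the continued fraction of $M/N$. We put $\xi_j=k_j/K$ and $\eta_j=q_jK/N$.

Below, ``exact'' means exact in classical supergravity. The symbol $\asymp$ denotes equality up to a factor bounded above and below by absolute constants.

\subsection{The phase diagram}\label{phasediag}

We consider saddles that are locally boosts of static vacuum black holes. This class contains all the supergravity phases of~\cite{Sah}, together with their non-uniform relatives.

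\paragraph{I. One lattice controls the thermodynamics.}
On every branch of such saddles,
\begin{equation}\label{universal}
F=K\,T_*\,f(x;\Lambda)\ ,
\end{equation}
where $f$ has no other dependence on $N$, $M$, $g_Y$ or $\Sigma$. Enlarging the circle lowers $K$, which stretches $\Lambda$ along one axis and compresses it along the other. Different lattice vectors then become short in turn.

\paragraph{II. The Gregory-Laflamme line.}
The F1D1 phase has entropy $S=\frac{2\pi\kappa}{3}Kx^2$. As it is cooled, it first acquires a GL zero mode at
\begin{equation}\label{GLline}
T_\GL=T_*\max_{-1\le j\le J}x_j\ ,\qquad \xi_j^2\,x_j+\eta_j^2\,x_j^4=1\ ,\quad x_j>0\ .
\end{equation}
The formula is exact, and supergravity applies to it when $\Sigma T_\GL\ll1$. For all charges and circle sizes it obeys the sharp bound
\begin{equation}\label{hermite}
T_\GL\ \ge\ (3/4)^{1/5}\,T_*\simeq0.944\,T_*\ .
\end{equation}
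As a function of $\sigma$, each $x_j$ with $0\le j<J$ reaches the maximum value
\begin{equation}\label{peak}
\Big(\frac{N}{2k_jq_j}\Big)^{2/5}\asymp a_{j+1}^{2/5}\ .
\end{equation}
The peaks of the GL line thus display the partial quotients of $M/N$. Along the whole line, the non-uniform branch emerges toward higher temperature and with higher free energy. This is the Landau criterion for a first order transition.

\paragraph{III. The chain of black string phases.}
Each vector of $\Lambda$ labels a cycle of the M theory torus, on which a black string can be wrapped. Its equation of state is given in closed form in~\eqref{stringeos}. At any temperature, the string of lowest free energy is one of those labeled by $(k_j,q_j)$.

Divide the range of circle sizes into {\em cells},
\begin{equation}\label{cell}
\mbox{cell $j$:}\qquad k_j\le K<k_{j-1}\ ,\qquad -1\le j\le J\ ,\quad k_{-2}\equiv\infty\ .
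\end{equation}
In cell $j$, a comparison of the F1D1 solution, all the strings, and the localized black hole selects the following phases:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
range & phase & $S/K\asymp$\\ \hline
$T\gg T_+$ & F1D1 & $x^2$\\
$T_-\ll T\ll T_+$ & string $(k_j,q_j)$ & $\min\big(x^{9/5}\xi_j^{-2/5},\ x^{4/3}\eta_j^{-1/3}\big)$\\
$T\ll T_-$ & 11D black hole & $x^{9/7}$\\ \hline
\end{tabular}
\end{center}
The boundaries are
\begin{equation}\label{Tpm}
\begin{split}
\frac{T_+}{T_*}\asymp\frac{T_\GL}{T_*}&\asymp\min\Big[\Big(\frac K{k_j}\Big)^2,\ \Big(\frac{k_{j-1}}K\Big)^{1/2}\Big]\ ,\\
\frac{T_-}{T_*}&\asymp\max\Big[\Big(\frac{k_j}K\Big)^{7/9},\ \Big(\frac K{k_{j-1}}\Big)^{7}\Big]\ .
\end{split}
\end{equation}
In the $(\ln\sigma,\ln t)$ plane, the string phases form a chain of quadrilaterals threaded on the line $T=T_*$. The chain pinches whenever $K$ passes one of Euclid's remainders. For $0\le j<J$, the greatest width of link $j$ is $T_+/T_-\asymp a_{j+1}^{3/4}$.

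Each string has two regimes. In the colder one it behaves as $k_j$ near-extremal D0 branes, with $\varepsilon\propto T^{14/5}$. In the hotter one it is a boosted ten dimensional Schwarzschild black hole, with $\varepsilon\propto T^{7/3}$. Where a boundary lies in the D0 regime, the problem reduces to one solved numerically in~\cite{DSW,DS}. This fixes the first order transitions with their coefficients:
\begin{equation}\label{numbers}
\begin{aligned}
t_+&\simeq0.156\,\frac{M^2}{k_j^2\,g\,\sigma^2}&&\mbox{for }\ \eta_j\ll\xi_j^4\ll1\ ,\\
t_-&\simeq0.180\,\frac{k_j^{7/9}g^{2/3}}{M^{4/3}\sigma^{1/3}}&\quad&\mbox{for }\ \eta_j^9\ll\xi_j\ll1\ .
\end{aligned}
\end{equation}

\paragraph{IV. The distribution over flux sectors.}
Fix $N\ge2$, $g_Y$ and $\Sigma$ with $1\le K\le N$, and let $M$ run over the $N$ flux sectors. Uniformly in $x\ge1$,
\begin{equation}\label{law}
\frac{\#\{M\ {\rm mod}\ N:\ T_\GL>xT_*\}}{N}=\frac3\pi\,x^{-5/2}+O\Big(\Big[\frac KN+\frac{d(N)}K\Big]\ln N\Big)\ ,
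\end{equation}
where $d(N)$ counts the divisors of $N$. For any fixed $\epsilon>0$, the error vanishes at large $N$ if $N^\epsilon<K<N^{1-\epsilon}$. A fraction $3/\pi$ of the sectors then follows a pure power law. By~\eqref{hermite}, the rest have $0.944\le T_\GL/T_*\le1$.

\bigskip
We now compare with~\cite{Sah}. The two D0 phases of that paper are cell $-1$, with $k=N$, and cell $0$ for $N>M$, with $k=M$. We reproduce their equations of state. The region between them is
\begin{equation}
M^{1/3}/\sigma\ll g\ll M^{4/7}\sigma^{3/7}\ .
\end{equation}
There the F1D1 phase was taken to persist down to $t\sim\sigma^{-1/2}M^{-1}g^{1/2}$. That curve is the threshold $x=K^{-1/2}$ of the single mode $(k,q)=(0,N)$, and the entropy on it is of order one. By~\eqref{hermite}, another mode always appears first, at a temperature higher by a factor of at least $0.94\sqrt K$.

As an example, take $N=100030001$ and $M=1000200$, so that $g\simeq100$. The further remainders are $10001,\ 100,\ 1,\ 0$. For $1\lesssim\sigma\lesssim2\times10^3$ the intermediate phase carries $10001$ units of D0 charge, and in the next cell it carries $100$. At $\sigma=40$ we have $\xi_1\simeq\eta_1\simeq0.1$ and $T_\GL\simeq3.1\,T_*$. This is about a thousand times the threshold of the $(0,N)$ mode.

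For $\sigma<1$, a mismatch between the GL curve and the adjacent equation of state was reported in~\cite{Sah}, and a lower bound on the circle size was suggested. No mismatch occurs here. At large $M$ and for $\sigma\ll g\ll\sigma^{-3}$, the quartic term dominates the $j=0$ equation in~\eqref{GLline}, giving $t_\GL\asymp(\sigma g)^{-1/2}$. The adjacent string is then in its $T^{7/3}$ regime, and its free energy meets that of the F1D1 phase on this same curve.

\subsection{Discussion}\label{disc}

Our findings are these:
\begin{itemize}
\item The GL temperature is known exactly for all $(N,M)$ and $\Sigma$, along with a sharp lower bound and the type of the bifurcation.
\item The intermediate phases are labeled by Euclid's algorithm. Arbitrarily many of them can be well separated and within the reach of supergravity.
\item The arithmetic of $M/N$ enters the classical free energy. On the line it only selects the duality frame and the location of the stringy regions~\cite{CHV}.
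\item In a typical flux sector with $N^\epsilon<K<N^{1-\epsilon}$, the horizon localizes at an entropy of order $K$, far below $N$.
\item The supergravity thermodynamics gives no sign of a minimal circle size at $\Sigma\sim l_e$.
\end{itemize}

Results I, II and IV are statements about classical solutions and their stationary zero modes. They need no assumption about which saddle dominates. We make no claim about time dependent modes, which the boost does not preserve~\cite{DS}.

Result III compares three families of single horizons. To read it as the equilibrium diagram, we assume, as in~\cite{Sah,MS}, that no other family is parametrically better. As usual we also ignore slow evaporation along the flat directions. Near the ends of a cell, and throughout a cell whose $a_{j+1}$ is of order one, the ratio $T_+/T_-$ is of order one. We have not determined the order of events inside such a narrow window, where doubly non-uniform horizons may take part. Those horizons obey~\eqref{universal}, but finding them requires numerical work. So does extending~\eqref{numbers} beyond the D0 regime.

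It would be interesting to see the remainders $k_j$ emerge from the gauge theory. The higher dimensional NCOS theories should lead to simultaneous Diophantine approximation.

\section{The details}\label{details}

We first construct the saddles. We then treat the three families in turn, compare them, and count flux sectors.

\sect{The boosted saddles (I)}
A {\em seed} is a static vacuum black hole in eleven dimensions, asymptotic to ${\bf R}^{1,8}\times{\bf R}^2/\Gamma$. Let $t_0$ be its time, $(z_1,z_2)$ Cartesian coordinates on the torus, and $A$ the area of the torus. The seed has mass $m$, temperature $T_0$, entropy $S$, free energy $F_0=m-T_0S$, and integrated tension $\tau_{ij}$. Under a strain $z_i\to z_i+e_{ij}z_j$ of the lattice $\Gamma$, the first law reads~\cite{KT}
\begin{equation}\label{firstlaw}
dF_0=-S\,dT_0+\tau_{ij}\,e_{ij}\ .
\end{equation}

Choose constants $w>0$ and $\theta$, and set $V=R\theta/\rho$. On the covering space, define $(x^+,x^-,y)$ by
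\begin{equation}\label{boost}
z_2=y-Vx^+\ ,\quad wz_1=x^--Vy+\tfrac12(V^2-w^2)x^+\ ,\quad t_0=z_1+wx^+\ .
\end{equation}
This turns $-dt_0^2+dz_1^2+dz_2^2$ into $-2dx^+dx^-+dy^2$. The identification $(\Delta x^-,\Delta y)=2\pi(pR,q\rho)$ becomes
\begin{equation}\label{Gamma}
(\Delta z_1,\Delta z_2)=2\pi\Big(\frac{R(p-q\theta)}w,\ q\rho\Big)\ ,\qquad\Delta t_0=\Delta z_1\ .
\end{equation}
Shifts of $t_0$ are isometries. Therefore, if $\Gamma$ is the lattice $\Gamma_{w,\theta}$ in~\eqref{Gamma}, the seed descends to a solution with the asymptotics~\eqref{lc}. These shifts fix the bifurcation surface, so the entropy is still $S$. Since $\partial x^+/\partial t_0=1/w$, the temperature is $T=wT_0$.

The charges are read from the far field. This is the field of a uniform source on the torus, with $AT^{00}=m$, $T^{0i}=0$ and $AT^{ij}=-\tau_{ij}$. A slice of constant $x^+$ has normal $dx^+=(dt_0-dz_1)/w$ and coordinate area $4\pi^2R\rho=wA$. The momentum crossing it is thus
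\begin{equation}
P^a=A\,(T^{0a}-T^{1a})=(m,\ \tau_{11},\ \tau_{12})\ .
\end{equation}
By~\eqref{boost}, $P^+=(P^0-P^1)/w$ and $P^y=P^2+VP^+$. Fixing the charges gives
\begin{equation}\label{wtheta}
w=\frac RN\,(m-\tau_{11})\ ,\qquad\theta=\frac{M-\rho\,\tau_{12}}N\ .
\end{equation}
Using $2P^+\varepsilon=-P_aP^a$ and $N/R=\nu\Sigma$, we find
\begin{equation}\label{map}
\nu\Sigma T=(m-\tau_{11})\,T_0\ ,\qquad\nu\Sigma\,\varepsilon=\tfrac12\big(m^2-\tau_{11}^2-\tau_{12}^2\big)\ .
\end{equation}
For $\tau_{12}=0$ this reduces to the map of~\cite{DS}.

These relations also follow from a variational principle. Define
\begin{equation}\label{G}
{\cal G}(w,\theta)=w\,F_0\Big(\frac Tw,\Gamma_{w,\theta}\Big)-\frac{Nw^2}{2R}-\frac{NR}{2\rho^2}\Big(\theta-\frac MN\Big)^2\ .
\end{equation}
Varying $w$ and $\theta$ produces the strains $e_{11}=-dw/w$ and $e_{12}=-R\,d\theta/(w\rho)$. By~\eqref{firstlaw}, ${\cal G}$ is stationary precisely when~\eqref{wtheta} holds. Its value there is $\varepsilon-TS$, and $\partial_T{\cal G}=-S$. This confirms the first law $d\varepsilon=TdS$.

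Substituting~\eqref{wtheta} in~\eqref{Gamma} gives a simple criterion. A seed with $m>\tau_{11}$ is a saddle of the $(N,M)$ theory if and only if the linear map
\begin{equation}\label{B}
B(z_1,z_2)=\frac1{2\pi}\big((m-\tau_{11})z_1-\tau_{12}z_2,\ z_2\big)
\end{equation}
takes $\Gamma$ onto the lattice $\{(k,q\rho):k=pN-qM\}$. The unit cell of the latter has area $\nu$, so
\begin{equation}\label{area}
(m-\tau_{11})\,A=4\pi^2\nu\ .
\end{equation}

Now rescale all lengths of the seed by $\lambda$. Then $m$ and $\tau_{ij}$ scale as $\lambda^8$, $S$ as $\lambda^9$, and $T_0$ as $\lambda^{-1}$. The two components of $B\Gamma$ scale as $\lambda^9$ and $\lambda$. Hence $\nu\propto\lambda^{10}$ and $K\propto\lambda^9$, and the lattice $\Lambda=\{(k/K,\ q\rho K/\nu)\}$ is invariant. By~\eqref{map} and~\eqref{scales}, both $\Sigma T$ and $\Sigma T_*$ scale as $\lambda^{-3}$, while $\Sigma F$ and $K\Sigma T_*$ scale as $\lambda^6$. Two theories with the same $\Lambda$ therefore have saddles in one to one correspondence, with equal $x$ and equal $F/KT_*$. This proves~\eqref{universal}.

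The seeds we need explicitly are Schwarzschild branes with blackening factor $1-(r/r')^n$, where $r'$ is the radial coordinate and $n=6,7,8$. Write $X$ for $F_0$, ${\cal V}$ for the wrapped volume, and $\Omega_{n+1}$ for the volume of the unit sphere. Then
\begin{equation}\label{seeds}
X=\frac{\Omega_{n+1}r^n{\cal V}}{(2\pi)^8}\ ,\quad m=(n+1)X\ ,\quad S=4\pi rX\ ,\quad T_0=\frac{nX}S\ .
\end{equation}
The tension is $X$ times the projector on the wrapped directions.

\sect{The F1D1 phase (II)}
Take $n=6$, ${\cal V}=A$, $\tau_{ij}=X\delta_{ij}$ and $\Omega_7=\pi^4/3$. Then $\theta=M/N$. At fixed $x^+$ we have $dt_0\propto N\,dx^-/R-M\,dy/\rho$, so this is the oblique wave obtained in~\cite{Sah} by lifting the $(N,M)$ string. Equations~\eqref{map}, \eqref{area} and~\eqref{seeds} give
\begin{equation}\label{uniform}
X=\frac{r^3\sqrt\nu}{24\sqrt2\,\pi}\ ,\qquad r^2=\frac{8\sqrt2\,\pi^2}3\,\Sigma T\sqrt\nu\ ,\qquad S=\frac{r^4\sqrt\nu}{6\sqrt2}\ .
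\end{equation}
Let $r_*$ be the radius at $T_*$. The definitions~\eqref{scales} amount to
\begin{equation}\label{rstar}
r_*^{10}=32\pi^2\kappa^4\nu\ ,\qquad K=\kappa\nu/r_*\ .
\end{equation}
Hence $r^2=xr_*^2$, $S=\frac{2\pi\kappa}3Kx^2$ and $F=-TS/3$.

The boundary of this phase is found as follows.

\begin{itemize}
\item {\em Zero modes.} The seed has a static GL mode proportional to $e^{i{\bf p}\cdot{\bf z}}$ when $|{\bf p}|r=\kappa$. The mode does not depend on $t_0$, so it survives the identifications~\eqref{Gamma} exactly when ${\bf p}$ is in the reciprocal lattice of $\Gamma$. (See~\cite{HM} for the analogous statement for boosted strings.) In two dimensions, the reciprocal lattice is $\Gamma$ rotated by a right angle and multiplied by $2\pi/A$. By~\eqref{B}, the vectors of $\Gamma$ are ${\bf v}=2\pi(k/6X,\ q\rho)$. Therefore
\begin{equation}\label{mode}
\frac{|{\bf p}|^2r^2}{\kappa^2}=\frac1{\kappa^2}\Big(\frac{k^2r^2}{\nu^2}+\frac{q^2\rho^2r^8}{32\pi^2\nu}\Big)=\xi^2x+\eta^2x^4\ .
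\end{equation}
The right side increases with $x$, $|k|$ and $|q|$. Each mode thus has a single threshold. By fact (A2) of the Appendix, the highest threshold belongs to some $(k_j,q_j)$. This proves~\eqref{GLline}. The vector $(N,0)$ gives back the zero flux threshold of~\cite{AMMW,DSW}.

\item {\em The lower bound.} The lattice $\Lambda_x\equiv{\rm diag}(x^{1/2},x^2)\Lambda$ has cell area $x^{5/2}$. At $T_\GL$ its shortest vector has length one. Hermite's bound states that the squared length of the shortest vector is at most $2/\sqrt3$ times the cell area. Hence $x^{5/2}\ge\sqrt3/2$, which is~\eqref{hermite}. Equality holds when $\Lambda_x$ is hexagonal, for instance at $M=N/2$ and $K=(3/4)^{1/10}N$.

\item {\em The peaks.} We have $1=\xi_j^2x_j+\eta_j^2x_j^4\ge2\xi_j\eta_jx_j^{5/2}$, with equality at one value of $K$. Since $\xi_j\eta_j=k_jq_j/N$, this gives the maximum in~\eqref{peak}. By (A1), $N/k_jq_j=k_{j-1}/k_j+q_{j-1}/q_j$, which lies between $a_{j+1}$ and $a_{j+1}+2$.

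\item {\em Validity.} Let $\ell$ be the length of the shortest vector of $\Gamma$. Reduction on this cycle gives a IIA string length of order $\ell^{-1/2}$. The curvature is small in string units if $r^2\ell\gg1$~\cite{HP}, and membranes wrapped on the torus are heavy if $rA\gg1$. From~\eqref{uniform}, $rA=6\pi/\Sigma T$. At the threshold, $r^2\ell=\kappa rA/2\pi$. Both conditions therefore reduce to $\Sigma T_\GL\ll1$. Also $r\gg1$, because $K\gg1$.
\end{itemize}

It remains to find the type of the bifurcation. Write the critical vector as ${\bf v}=\ell\,(c,s)$, with $c=\cos\phi$ and $s=\sin\phi$. At the threshold, $c^2=\xi^2x$ and $s^2=\eta^2x^4$. The new branch is invariant along ${\bf v}$. Its seed is therefore a line times a ten dimensional non-uniform black string of period $D=A/\ell$.

We use a published property of that seed~\cite{KuMi,KS2}. Its free energy is the extremum over an amplitude $\psi$ of
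\begin{equation}
F_0=X\big(1+\alpha\,\delta\,|\psi|^2+\beta|\psi|^4+\cdots\big)\ ,\qquad\delta\equiv\ln\frac{T_0D}{(T_0D)_\GL}\ ,
\end{equation}
where $X$ is the uniform value. Here $\alpha<0$, and $\beta<0$ in ten dimensions. The sign of $\beta$ does not yet settle our question, because $w$ and $\theta$ respond to $\psi$.

Let $w_u$ be the value of $w$ on the uniform branch at temperature $T$, and set
\[
w=w_u(1+u_1)\ ,\qquad\theta=\frac MN+\frac{\rho\,w_u}R\,u_2\ .
\]
At fixed $T$ we have $r\propto w$ and $A\propto1/w$, so $wX=W(1+u_1)^6$ with $W>0$. Equation~\eqref{wtheta} gives $Nw_u^2/R=6W$. From~\eqref{Gamma}, $\ln\ell$ changes by $-c^2u_1-cs\,u_2$. Along the uniform branch $T_0D\propto1/|{\bf p}|r$, whose temperature dependence is given by~\eqref{mode}. Thus, to first order,
\begin{equation}
\delta=\delta_T-(1+s^2)u_1+cs\,u_2\ ,\qquad\delta_T=-\tfrac12(1+3s^2)\ln\frac T{T_\GL}\ .
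\end{equation}
Count $u_1$, $u_2$ and $\delta_T$ as $O(|\psi|^2)$. To order $|\psi|^4$, the function~\eqref{G} exceeds its uniform value by
\begin{equation}
\Delta{\cal G}=W\big(12u_1^2-3u_2^2+\alpha\,\delta\,|\psi|^2+\beta|\psi|^4\big)\ .
\end{equation}
Eliminating $u_1$ and $u_2$ leaves $W(\alpha\delta_T|\psi|^2+\beta'|\psi|^4)$, where
\begin{equation}
\beta'=\beta-\frac{\alpha^2}{48}\big[(1+s^2)^2-4c^2s^2\big]=\beta-\frac{\alpha^2}{48}\big(1-2s^2+5s^4\big)\ .
\end{equation}
The last bracket is at least $4/5$, so $\beta'<0$ at every angle. The branch $|\psi|^2=-\alpha\delta_T/2\beta'$ therefore exists for $T>T_\GL$. Its excess free energy is $W\alpha^2\delta_T^2/4|\beta'|>0$. This completes result II.

\sect{The black string phases}
Take $n=7$, and wrap the string on ${\bf v}=\ell\,(c,s)$. Then $\tau_{11}=Xc^2$ and $\tau_{12}=Xcs$. The images of the string are a distance $D=A/\ell$ apart. We neglect their interaction, which is of relative order $(r/D)^7$~\cite{caged}, and check below that it is small.

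The condition $B{\bf v}=(k,q\rho)$ reads
\begin{equation}\label{stringB}
7X\ell\,c=2\pi k\ ,\qquad\ell\,s=2\pi q\rho\ .
\end{equation}
Signs play no role, so we take $k,q\ge0$. The integer $k$ is the momentum of the system along the wrapped cycle, and so becomes the D0 charge upon reduction on that cycle. Let $C=\Omega_8/(8\pi^2)^7$, with $\Omega_8=32\pi^4/105$. Eliminating $r$ and $\ell$ with~\eqref{seeds} gives
\begin{equation}\label{two}
7c\,X^9=CS^7k\ ,\qquad s\,X^8=CS^7q\rho\ .
\end{equation}
The map~\eqref{map} gives
\begin{equation}\label{stringTE}
\nu\Sigma T=7(8-c^2)\frac{X^2}S\ ,\qquad\nu\Sigma\,\varepsilon=\tfrac12(64-c^2)X^2\ .
\end{equation}
Define $Y\equiv\nu\Sigma T/[7(8-c^2)]$, so that $X^2=YS$. The equation of state is then
\begin{equation}\label{stringeos}
S=\Big(\frac{7c}{Ck}\Big)^{2/5}Y^{9/5}=\Big(\frac s{Cq\rho}\Big)^{1/3}Y^{4/3}\ ,\qquad F=-\frac{48-13c^2}{14(8-c^2)}\,TS\ .
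\end{equation}
The equality of the two forms of $S$ fixes $\phi$. If $q=0$, one uses the first form with $c=1$. If $k=0$, one uses the second with $s=1$.

We need three properties of these solutions.
\begin{itemize}
\item {\em Uniqueness.} For $kq\neq0$, equation~\eqref{stringeos} gives $Y^{7/15}\propto s^{1/3}c^{-2/5}$. As $\phi$ runs from $0$ to $\pi/2$, each of $Y$, $T$ and $S$ increases from zero to infinity. There is thus one solution at each temperature, and its specific heat is positive.

\item {\em Monotonicity.} Take the logarithmic differentials of the two equations~\eqref{two}, and add them with weights $7c^2$ and $8s^2$. Using $c\,dc+s\,ds=0$ and~\eqref{stringTE}, we get
\begin{equation}
d\varepsilon=TdS+\frac{X^2}{\nu\Sigma}\big(7c^2\,d\ln k+8s^2\,d\ln q\big)\ .
\end{equation}
At fixed $T$, the free energy therefore increases with $k$ and with $q$. By (A2), it is minimized by one of the $(k_j,q_j)$.

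\item {\em Scaling.} From~\eqref{scales}, $\nu\Sigma T\asymp xK^{7/9}$ and $q\rho\asymp\eta K^{1/9}$. Both $c$ and $s$ are at most one, and the larger is at least $1/\sqrt2$. Hence
\begin{equation}\label{stringscale}
\hat S\equiv S/K\asymp\min\big(x^{9/5}\xi^{-2/5},\ x^{4/3}\eta^{-1/3}\big)\ .
\end{equation}
\end{itemize}

\sect{The eleven dimensional black hole}
Take $n=8$, ${\cal V}=1$ and $\tau_{ij}=0$, again neglecting images. Then $\nu\Sigma T=72X^2/S$ and $\nu\Sigma\varepsilon=81X^2/2$. With $\Omega_9=\pi^5/12$,
\begin{equation}\label{hole}
S=\Big(\frac{(8\pi^2)^8}{\Omega_9}\Big)^{2/7}\Big(\frac{\nu\Sigma T}{72}\Big)^{9/7}\asymp Kx^{9/7}\ ,\qquad F=-\frac7{16}\,TS\ .
\end{equation}

\sect{The cells (III)}
Consider the slope $d\ln|F|/d\ln T=TS/|F|$. It equals $16/7$ for the black hole and $3$ for the F1D1 phase. For every string it lies in $[7/3,14/5]$, strictly between these values. So among these branches, the black hole never regains dominance on heating, and the F1D1 phase never regains it on cooling.

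On every branch $|F|\asymp TS$, so it suffices to compare entropies at equal temperature. In cell $j$ we have $\xi_j\le1$, and (A1) gives
\begin{equation}\label{etaj}
\frac K{2k_{j-1}}\le\eta_j\le\frac K{k_{j-1}}<1\ .
\end{equation}
By~\eqref{stringscale}, and up to constants, string $j$ beats the F1D1 phase for $x<\min(\xi_j^{-2},\eta_j^{-1/2})$. It beats the black hole for $x>\max(\xi_j^{7/9},\eta_j^7)$. With~\eqref{etaj}, these are the boundaries~\eqref{Tpm}.

No other string competes. Multiples of the $j$th vector are excluded by monotonicity. Any other nonzero vector $(\xi,\eta)$ spans an area of at least one with the $j$th, so that $|\xi|\eta_j+|\eta|\xi_j\ge1$. This forces
\begin{equation}\label{others}
\max(|\xi|,|\eta|)\ge\tfrac12\ .
\end{equation}
Its $\hat S$ is then bounded by a constant times $\max(x^{9/5},x^{4/3})\le\max(x^2,x^{9/7})$. Such a string is never parametrically better than both the F1D1 phase and the black hole.

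The same estimate locates the GL line. The threshold of the mode $(\xi,\eta)$ lies between $\min(|\xi|^{-2},|\eta|^{-1/2})$ and half this value. That minimum is at least $1$ for the $j$th vector, and at most $4$ for the vectors obeying~\eqref{others}. Hence $T_\GL\asymp T_+$.

To find the greatest width, put $a=k_{j-1}/k_j$, so that $\xi_j\eta_j\asymp1/a$. As $\xi_j$ decreases from $1$ to $1/a$, the ratio $T_+/T_-$ scales in turn as $\xi_j^{-25/9}$, $a^{1/2}\xi_j^{-5/18}$ and $(a\xi_j)^{15/2}$. Its maximum is of order $a^{3/4}$, at $\xi_j\asymp a^{-9/10}$.

We now check the approximations and fix the coefficients.

\begin{itemize}
\item {\em Images.} For a string, equations~\eqref{area}, \eqref{seeds} and~\eqref{stringB} give
\[
\frac r\ell\asymp\frac{c\hat S}\xi\asymp\Big(\frac{s^9\hat S}{\eta^9}\Big)^{1/8},\qquad
\frac rD\asymp\frac{S\ell}\nu\asymp\Big(\frac{\xi^4\hat S}{c^4}\Big)^{2/9}\asymp\frac{\eta\hat S}s\ .
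\]
Thus $\ell\ll r\ll D$ precisely when $\max(\xi,\eta^9)\ll\hat S\ll\min(\xi^{-4},\eta^{-1})$. This is the window $T_-\ll T\ll T_+$. Inside it, the string is far from its images and too short to have a GL mode of its own.

For the black hole, the image labeled by $(\xi,\eta)$ is at a distance $\asymp r\,(|\xi|/\hat S+|\eta|/\hat S^{1/9})$. When $T\ll T_-$, this is much larger than $r$ for the $j$th vector. By~\eqref{others}, the same holds for all other vectors.

\item {\em Curvature.} The same relations give, for a string,
\[
r^2\ell\asymp\max\big[(k^2/S)^{1/3},\ (Sq^3\rho^3)^{1/4}\big]\ .
\]
For $S\gg1$, the horizon is therefore stringy only if $k^2\lesssim S\lesssim(q\rho)^{-3}$. Any such range must be removed from the table in Section~\ref{phasediag}; a microscopic description takes over there, as in~\cite{Sah,GGKRW,CHV}.

At fixed $(x,\xi,\eta)$, all lengths grow as $K^{1/9}$, so the corrections vanish at large $K$. Now prescribe any large $a_1,\dots,a_i$, and end the continued fraction with a much larger $a_{i+1}$. Cells $0,\dots,i-1$ then have $K\ge a_{i+1}$. This gives coprime charges with $i$ well separated classical string phases, for any $i$.

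\item {\em The upper transition.} For a seed invariant along ${\bf v}$, the lattice condition consists only of $B{\bf v}=(k,q\rho)$ and~\eqref{area}. Near $T_+$ we have $s\asymp\eta_j/\xi_j^4$ when this ratio is small. As $s\to0$, these conditions and~\eqref{map} become those of the zero flux theory of rank $k_j$, with the same $\nu$ and $\Sigma$. In that theory the first order transition lies at $1.093\,T_\GL$~\cite{DSW}. By~\eqref{uniform} and~\eqref{mode},
\[
\Sigma T_\GL=\frac{3\kappa^2}{8\sqrt2\,\pi^2}\,\frac{\nu^{3/2}}{k_j^2}\ .
\]
This gives the first line of~\eqref{numbers}.

\item {\em The lower transition.} Near $T_-$, and for $\eta_j^9\ll\xi_j\ll1$, we have $s\asymp\eta_j\xi_j^{-1/9}\ll1$ and $r\asymp\ell\ll D$. The seeds are then black holes and strings on a single circle. The lattice condition and~\eqref{map} become those of the quantum mechanics of $k_j$ D0 branes, with null radius $R'=k_j/\nu\Sigma$ and 't~Hooft coupling $\lambda'=k_jR'^3/4\pi^2$. Its first order transition lies at $T\simeq0.6118\,\lambda'^{1/3}k_j^{-5/9}$~\cite{DS}. Hence $\nu\Sigma T_-\simeq0.180\,k_j^{7/9}$, which is the second line of~\eqref{numbers}.
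\end{itemize}

\sect{The sum over flux sectors (IV)}
By~\eqref{mode}, $T_\GL>xT_*$ exactly when some nonzero $(p,q)$ satisfies
\begin{equation}\label{ellipse}
\frac{(pN-qM)^2}{h_1^2}+\frac{q^2}{h_2^2}<1\ ,\qquad h_1=Kx^{-1/2}\ ,\quad h_2=\frac NK\,x^{-2}\ .
\end{equation}
Let $x\ge1$ and $K\le N$. Then no nonzero solution has $q=0$. Two independent solutions would span an area less than one in $\Lambda_x$, whose cell area is $x^{5/2}\ge1$. So each $M$ has at most one solution with $q\ge1$ and $\gcd(p,q)=1$. The number of sectors we want is therefore the number of such triples $(M,p,q)$ with $0\le M<N$.

First drop the coprimality condition, and call the resulting count ${\cal N}(h_1,h_2)$. Fix $q<h_2$ and let $e=\gcd(q,N)$. As $M$ and $p$ vary, $pN-qM$ takes each multiple of $e$ exactly $e$ times. This $q$ thus contributes $2h_1\sqrt{1-q^2/h_2^2}+O(e)$. The square root is monotonic in $q$, so the sum of the main terms differs from the integral by $O(h_1)$. Also, $\sum_{q\le h}\gcd(q,N)\le\sum_{e|N}e\,(h/e)=h\,d(N)$. Hence
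\begin{equation}
{\cal N}(h_1,h_2)=\frac\pi2\,h_1h_2+O\big(h_1+h_2\,d(N)\big)\ .
\end{equation}
M\"obius inversion restores coprimality. Using $\sum_{i\ge1}\mu(i)/i^2=6/\pi^2$ and $h_2\le N$,
\begin{equation}
\sum_{1\le i\le h_2}\mu(i)\,{\cal N}\Big(\frac{h_1}i,\frac{h_2}i\Big)=\frac3\pi\,h_1h_2+O\big([h_1+h_2\,d(N)]\ln N\big)\ .
\end{equation}
This remains true for $h_2<1$, where the sum is empty and the main term is $O(h_1)$. Since $h_1h_2=Nx^{-5/2}$, $h_1\le K$ and $h_2\le N/K$, dividing by $N$ proves~\eqref{law}. The limiting law is the one that Siegel's mean value theorem~\cite{Siegel} gives for a random lattice of unit area.

\section{Appendix}

We recall two classical facts about Euclid's algorithm. The vectors ${\bf b}_j=((-1)^{j+1}k_j,\ q_j)$ obey ${\bf b}_{j+1}={\bf b}_{j-1}+a_{j+1}{\bf b}_j$. The first two form a basis of the lattice $\{(pN-qM,q)\}$, so any two consecutive ones do.

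\medskip\noindent
{\bf (A1)} For $0\le j\le J$, we have $q_jk_{j-1}+q_{j-1}k_j=N$, and $N/2\le q_jk_{j-1}\le N$.

The identity states the area of the cell spanned by ${\bf b}_{j-1}$ and ${\bf b}_j$. The bounds follow from $q_{j-1}\le q_j$ and $k_j<k_{j-1}$.

\medskip\noindent
{\bf (A2)} Every nonzero lattice vector $(k,q)$ has $|k|\ge k_j$ and $|q|\ge q_j$ for some $j$.

If $|k|\ge N$, take $j=-1$. Otherwise choose $j$ with $k_j\le|k|<k_{j-1}$, and write $(k,q)=n_1{\bf b}_j+n_2{\bf b}_{j-1}$. The first components of the ${\bf b}_j$ alternate in sign. If $n_2\ne0$ and $n_1n_2\le0$, we would get $|k|\ge k_{j-1}$, a contradiction. So either $n_2=0$ or $n_1n_2>0$, and in both cases $|q|\ge q_j$.

\medskip
The table below matches the localization curves of~\cite{Sah} to lattice vectors.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
curve in~\cite{Sah} & $(|k|,q)$ & role here & $t\asymp$\\ \hline
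(l) & $(N,0)$ & $T_+$ & $\sigma^{-2}M^{-2}g^{3}$\\
(p) & $(N,0)$ & $T_-$ & $\sigma^{-1/3}M^{2/9}g^{-8/9}$\\
(k) & $(M,1)$ & $T_+$, D0 regime & $\sigma^{-2}g^{-1}$\\
(n) & $(M,1)$ & $T_-$, D0 regime & $\sigma^{-1/3}M^{-5/9}g^{2/3}$\\
(s) & $(0,N)$ & preempted by~\eqref{hermite} & $\sigma^{-1/2}M^{-1}g^{1/2}$\\ \hline
\end{tabular}
\end{center}
The text of~\cite{Sah} has $g^{-3}$ for curve (l). The power $g^3$ is the one implied by the equations of state given there.

\end{document}
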